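\documentclass[11pt]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\W}{\mathcal W}
\newcommand{\e}{\varepsilon}
\newcommand{\D}{\Delta}
\newcommand{\Ric}{\operatorname{Ric}}

\title[Short proofs of Ni's entropy theorems]
{Short proofs of Ni's entropy theorems\\ for the linear heat equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give short proofs of the three main theorems in Ni's paper on the entropy
of the linear heat equation. The entropy formula is the integral of one local
identity for its own integrand. The differential inequality for the heat
kernel and the characterization of Euclidean space are both obtained from one
test function, the Gaussian of the distance. No estimate or asymptotic
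expansion of the heat kernel is used.
\end{abstract}

\maketitle

\section{Introduction}

Soon after Perelman \cite{P} found his entropy formula for the Ricci flow, Ni
\cite{N1} found its counterpart for a fixed metric. He drew from it a
pointwise inequality for the heat kernel and a rigidity theorem. In this note
we reprove these three results, under their original hypotheses, from
Bochner's formula, the maximum principle and the classical comparison theorems.

Throughout, $(M,g)$ is a connected Riemannian manifold of dimension $n$, and
$\Box=\partial_t-\D$. Given $\tau>0$, a positive function $u$ determines a
function $f$ by
\begin{equation}\label{uf}
u=(4\pi\tau)^{-n/2}e^{-f}.
\end{equation}
When $\int_M u\,dv=1$, the entropy is
\begin{equation}\label{entropy}
\W(f,\tau)=\int_M\bigl(\tau|\nabla f|^2+f-n\bigr)u\,dv .
\end{equation}

\begin{theorem}[Ni]\label{T1}
Let $u>0$ be a solution of $\Box u=0$ with unit mass on a closed manifold $M$,
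and let $\tau=\tau(t)>0$ satisfy $d\tau/dt=1$. Then
\begin{equation}\label{formula}
\frac{d\W}{dt}=-2\tau\int_M\Bigl(\Bigl|\nabla^2f-\frac{g}{2\tau}\Bigr|^2
+\Ric(\nabla f,\nabla f)\Bigr)u\,dv .
\end{equation}
Hence $\W$ is non-increasing when $\Ric\ge0$.
\end{theorem}

The proof in \cite{N1} uses two lemmas built on the evolution of
$2\D f-|\nabla f|^2$. The shortest later arguments that we know are of two
kinds. One expresses $\W$ through the Nash entropy and differentiates the
latter twice, as in Bakry and \'Emery \cite{B-E}; see \cite{N2,L}. The other
combines the evolution equations of $|\nabla u|^2/u$ and $u\log u$ from
\cite{H,B-L}, as Baudoin and Garofalo \cite{B-G} do for the monotonicity. We
apply $\Box$ once, to the integrand of \eqref{entropy}. This needs no
auxiliary functional and no integration by parts except $\int_M\D\psi\,dv=0$.
The gain over those later arguments is small and is one of arrangement only,
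since Lemma \ref{L1} is a linear combination of the two evolution equations
just mentioned. The substantial simplifications concern the next two theorems.

\begin{theorem}[Ni]\label{T2}
Suppose that $M$ is closed and $\Ric\ge0$. Let $H$ be the heat kernel, fix
$o\in M$, and write $H(\cdot,o,t)=(4\pi t)^{-n/2}e^{-f}$. Then for all $t>0$
\begin{equation}\label{harnack}
t\bigl(2\D f-|\nabla f|^2\bigr)+f-n\le0 .
\end{equation}
\end{theorem}

The proofs known to us follow \cite[Corollary 9.3]{P}. They integrate the left
side of \eqref{harnack} against $hH$, where $h$ is a positive backward
solution, and then bound the limit of this integral as $t\to0$. The difficulty
lies in that limit, which the arXiv version of \cite{N1} states without proof.
Ni \cite{N3} treats it with the asymptotic expansion of the kernel, a gradient
estimate and a lower bound for the kernel. Li and Xu \cite{L-X} use small-time
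estimates for the derivatives of $\log H$, and \cite{B-G} appeals to the
Minakshisundaram--Pleijel expansion.

We avoid this limit. We start the heat flow at $\tau=\e$ from the explicit
function $(4\pi\e)^{-n/2}e^{-r^2/4\e}$, where $r$ is the distance from $o$.
For this function \eqref{harnack} is exactly the Laplacian comparison
$\D r^2\le2n$. The maximum principle preserves the inequality, and we let
$\e\to0$ at a fixed positive time, where $H$ is smooth. The preservation of
such inequalities is Perelman's observation \cite[Corollary 9.2]{P}, and Wang
\cite[Theorem 4.2]{Wa} has used it with entropy minimizers as initial data.
The Gaussian of the distance is the comparison function of Cheeger and Yau
\cite{C-Y}. We have not found the two combined in this way in the literature.

Finally, let $\mu(\tau)$ be the infimum of $\W(f,\tau)$ over the smooth $f$
with $\int_Mu\,dv=1$ and $\int_M(|\nabla f|^2+|f|)u\,dv<\infty$.

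\begin{theorem}[Ni]\label{T3}
A complete manifold with $\Ric\ge0$ has $\mu(\tau)\ge0$ for some $\tau>0$
precisely when it is isometric to $\R^n$.
\end{theorem}

Ni's proof requires Theorems \ref{T1} and \ref{T2} on noncompact manifolds,
together with Varadhan's formula. The earlier argument of Bakry, Concordet and
Ledoux \cite{B-C-L} uses the large-time behavior of $H$. Our proof uses no
heat equation: we evaluate $\W$ on the same Gaussian, at the one given scale.
The idea of testing a sharp inequality on Euclidean extremals composed with
$r$ appears in Ledoux \cite{Le}. The closest work is that of Krist\'aly
\cite{K}, who applies it to the scale-invariant logarithmic Sobolev
inequality, which is a hypothesis at all scales. Cheng \cite{C} expands $\W$
on such test functions as $\tau\to0$. Proposition \ref{P3} shows that one
scale is enough, because the entropy of the Gaussian is a sum of two
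nonpositive terms.

\section{Proofs of Theorems \ref{T1} and \ref{T2}}

We use Bochner's formula in the form
\begin{equation}\label{bochner}
\Box|\nabla f|^2=2\langle\nabla f,\nabla\Box f\rangle-2\Gamma_2,
\qquad \Gamma_2=|\nabla^2f|^2+\Ric(\nabla f,\nabla f).
\end{equation}
Denote by $Q$ the expression in parentheses in \eqref{formula}, so that
$Q=\Gamma_2-\frac1\tau\D f+\frac n{4\tau^2}$.

\begin{lemma}\label{L1}
Suppose that $u>0$, $\Box u=0$ and $d\tau/dt=1$. Then
$\varphi=\tau|\nabla f|^2+f-n$ satisfies
\begin{equation}\label{local}
\Box(\varphi u)=2\D u-2\tau Qu .
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{uf}, $\nabla u=-u\nabla f$ and $\D u=(|\nabla f|^2-\D f)u$. The heat
equation therefore reads $\Box f+|\nabla f|^2=-\frac n{2\tau}$, and in
particular $\nabla(\Box f+|\nabla f|^2)=0$. The product rule and
\eqref{bochner} give
\begin{align*}
u^{-1}\Box(\varphi u)&=\Box\varphi+2\langle\nabla f,\nabla\varphi\rangle\\
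&=\bigl(\Box f+|\nabla f|^2\bigr)
+2\tau\bigl\langle\nabla f,\nabla(\Box f+|\nabla f|^2)\bigr\rangle
-2\tau\Gamma_2+2|\nabla f|^2\\
&=-\frac n{2\tau}-2\tau\Gamma_2+2|\nabla f|^2
\;=\;2\bigl(|\nabla f|^2-\D f\bigr)-2\tau Q. \qedhere
\end{align*}
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
Integrate \eqref{local} over $M$. Both $\D(\varphi u)$ and $\D u$ have
integral zero, and what remains is \eqref{formula}.
\end{proof}

For the next proof we need only the defining properties of the heat kernel of
a closed manifold. It is smooth and positive on $M\times M\times(0,\infty)$.
For smooth $u_0$, the function $\int_MH(x,y,t)u_0(y)\,dv(y)$ solves the heat
equation and extends smoothly to $t=0$ with value $u_0$.

\begin{proof}[Proof of Theorem \ref{T2}]
For $u$ and $\tau$ as in Lemma \ref{L1}, with no condition on the mass, put
$W=\tau(2\D f-|\nabla f|^2)+f-n$. Then $Wu=\varphi u-2\tau\D u$. Since
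$\Box(\tau\D u)=\D u$, the lemma gives
\begin{equation}\label{sub}
\Box(Wu)=-2\tau Qu\le0 .
\end{equation}

Let $r=d(o,\cdot)$ and $B=\{r<\delta\}$, where $2\delta$ is less than the
injectivity radius at $o$. Fix a smooth function $\rho$ on $M$ with $\rho=r^2$
on $B$ and $\rho\ge\delta^2$ off $B$. For $0<\e\le1$ set
\[
G_\e=(4\pi\e)^{-n/2}e^{-\rho/4\e},\qquad
u_\e(x,t)=\int_MH(x,y,t)\,G_\e(y)\,dv(y),
\]
and form $W_\e$ from $u_\e$ with $\tau=t+\e$. At $t=0$ we have $f=\rho/4\e$, so
\begin{equation}\label{initial}
W_\e(\cdot,0)=\frac12\D\rho-n+\frac{4\rho-|\nabla\rho|^2}{16\e}.
\end{equation}
On $B$ the last term vanishes, and $\frac12\D r^2-n\le0$ by Laplacian
comparison. Off $B$ we have
\[
|W_\e(\cdot,0)|\,G_\e\le\eta(\e):=C\e^{-1-n/2}e^{-\delta^2/4\e},
\]
with $C$ independent of $\e$. By \eqref{sub} and the maximum principle,
\begin{equation}\label{almost}
W_\e u_\e\le\eta(\e)\qquad\text{on }M\times[0,\infty).
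\end{equation}

Now fix $x\in M$ and $t>0$, and let $\e\to0$, so that $\eta(\e)\to0$. For
every continuous $\psi$ we have $\int_M\psi\,G_\e\,dv\to\psi(o)$. Indeed,
$G_\e\to0$ uniformly off $B$, and on $B$ one substitutes $y=\sqrt\e\,z$ in
normal coordinates. Take for $\psi$ the function $H(x,\cdot,t)$ and its first
and second derivatives in $x$. It follows that $u_\e$, $\nabla u_\e$ and
$\D u_\e$ converge at $(x,t)$ to the corresponding values for $H(\cdot,o,t)$.
Since $H(x,o,t)>0$ and $\tau\to t$, the number $W_\e(x,t)$ tends to the left
side of \eqref{harnack}. By \eqref{almost} the limit is nonpositive.
\end{proof}

\section{Extension to the Ricci flow}

The same initial data prove Perelman's original inequality, whose proof is the
first subject of \cite{N3}. This section is not used elsewhere.

Let $\partial_tg=2\Ric$ on $M\times[0,T]$, with $M$ closed, and let $R$ be the
scalar curvature. The operator $\Box+R$ has a fundamental solution $K(x,y,t)$
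from time $0$, with the properties listed above for $H$ and with $dv$ the
measure of $g(0)$; see \cite{Gu}. We quote the local identity
\cite[Proposition 9.1]{P}, in the corrected form of \cite[Section 29]{K-L}.
If $u>0$, $(\Box+R)u=0$ and $d\tau/dt=1$, then
$v=\bigl(\tau(2\D f-|\nabla f|^2+R)+f-n\bigr)u$ satisfies
\begin{equation}\label{perelman}
(\Box+R)v=-2\tau\Bigl|\Ric+\nabla^2f-\frac g{2\tau}\Bigr|^2u .
\end{equation}

\begin{proposition}[Perelman]
If $u=K(\cdot,o,t)$ and $\tau=t$, then $v\le0$ for $0<t\le T$.
\end{proposition}

\begin{proof}
Define $G_\e$ using $g(0)$. Let $u_\e$ solve $(\Box+R)u_\e=0$ with initial
value $G_\e$, and form $v_\e$ with $\tau=t+\e$. Then $v_\e(\cdot,0)/G_\e$ is
the right side of \eqref{initial} plus $\e R$. Every metric satisfies
$\D r^2=2n+O(r^2)$ near $o$. Hence $|v_\e(\cdot,0)|\le C(\e+r^2)G_\e$ on $B$,
and $v_\e(\cdot,0)$ is exponentially small off $B$. The substitution
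$y=\sqrt\e\,z$ shows that its $L^1$ norm is $O(\e)$. By \eqref{perelman} and
the maximum principle, for fixed $x$ and $t>0$,
\[
v_\e(x,t)\le\int_MK(x,y,t)\,v_\e(y,0)\,dv_{g(0)}(y)=O(\e).
\]
Let $\e\to0$ as before.
\end{proof}

\section{Entropy and the volume of balls}

Let $M$ be complete with $\Ric\ge0$. Fix $o\in M$ and let $r=d(o,\cdot)$. Write
the volume of $\{r<a\}$ as $\theta(a)\,\omega_na^n$, where
$\omega_n=\pi^{n/2}/\Gamma(\frac n2+1)$. The Bishop--Gromov theorem says that
$\theta$ is non-increasing, that $\theta\le1$, and that $\theta\equiv1$ only
if $M$ is isometric to $\R^n$. Define
\[
Z(\tau)=(4\pi\tau)^{-n/2}\int_Me^{-r^2/4\tau}\,dv .
\]
Inserting $e^{-r^2/4\tau}=\int_{r^2/4\tau}^\infty e^{-s}\,ds$ and changing the
order of integration, we get
\begin{equation}\label{average}
Z(\tau)=\frac1{\Gamma(\frac n2+1)}
\int_0^\infty\theta\bigl(2\sqrt{\tau s}\,\bigr)\,s^{n/2}e^{-s}\,ds .
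\end{equation}
This is an average against a probability measure that does not depend on
$\tau$. So $Z$ is non-increasing and $Z\le1$.

\begin{proposition}\label{P3}
For every $\tau>0$ we have $\mu(\tau)\le\log Z(\tau)\le0$.
\end{proposition}

\begin{proof}
Take $f=r^2/4\tau+\log Z(\tau)$. Then $\int_Mu\,dv=1$, and
$\tau|\nabla f|^2=r^2/4\tau$ almost everywhere. The volume growth is at most
polynomial, so the integrals below converge and $Z$ may be differentiated
under the integral sign. Therefore
\[
\W(f,\tau)=\log Z+\int_M\Bigl(\frac{r^2}{2\tau}-n\Bigr)u\,dv
=\log Z+2\tau\frac{Z'}Z\le\log Z .
\]
The function $f$ is only locally Lipschitz. A partition of unity and
mollification give smooth $f_k$ with $\sup|f_k-f|\to0$ and
$\int_M|\nabla f_k-\nabla f|^2u\,dv\to0$. After adding constants that tend to
zero, the $f_k$ are admissible for $\mu(\tau)$, and
$\W(f_k,\tau)\to\W(f,\tau)$.
\end{proof}

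\begin{proof}[Proof of Theorem \ref{T3}]
If $\mu(\tau)\ge0$, then $Z(\tau)=1$ by Proposition \ref{P3}. By
\eqref{average}, $\theta=1$ almost everywhere, and so everywhere by
monotonicity. Thus $M$ is isometric to $\R^n$. The converse is quoted, as it
is in \cite{N1}: the statement that $\W(f,\frac12)\ge0$ for all admissible $f$
on $\R^n$ is the sharp logarithmic Sobolev inequality of Stam and Gross
\cite{S,G}.
\end{proof}

\noindent\textbf{Concluding remarks.}
1) On a noncompact manifold $\mu(\tau)$ is often defined with $w=\sqrt u$ of
compact support, through
\[
\W=\int_M\bigl(4\tau|\nabla w|^2-w^2\log w^2\bigr)\,dv-n-\frac n2\log(4\pi\tau).
\]
Proposition \ref{P3}, and hence Theorem \ref{T3}, hold with this definition
too. Multiply the test function $w$ by cutoffs $0\le\chi_j\le1$ that equal $1$
on $\{r\le j\}$ and have $|\nabla\chi_j|\le1$, normalize, and use dominated
convergence.

2) Section 2 of \cite{N1} also sketches extensions of Theorems \ref{T1} and
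\ref{T2} to noncompact manifolds and to manifolds with convex boundary. We
have not reproved these, and the proof of Theorem \ref{T3} above does not
depend on them.

\begin{thebibliography}{B-C-L}

\bibitem[B-C-L]{B-C-L} D. Bakry, D. Concordet and M. Ledoux, \emph{Optimal
heat kernel bounds under logarithmic Sobolev inequalities}, ESAIM Probab.
Statist. \textbf{1} (1995/97), 391--407.

\bibitem[B-E]{B-E} D. Bakry and M. \'Emery, \emph{Diffusions
hypercontractives}, S\'eminaire de Probabilit\'es XIX, Lecture Notes in Math.
\textbf{1123}, Springer, 1985, 177--206.

\bibitem[B-L]{B-L} D. Bakry and M. Ledoux, \emph{A logarithmic Sobolev form of
the Li--Yau parabolic inequality}, Rev. Mat. Iberoam. \textbf{22} (2006),
683--702.

\bibitem[B-G]{B-G} F. Baudoin and N. Garofalo, \emph{Perelman's entropy and
doubling property on Riemannian manifolds}, arXiv:0911.1819.

\bibitem[C-Y]{C-Y} J. Cheeger and S.-T. Yau, \emph{A lower bound for the heat
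kernel}, Comm. Pure Appl. Math. \textbf{34} (1981), 465--480.

\bibitem[C]{C} L. Cheng, \emph{Power series expansions for logarithmic
Sobolev, $\W$-functionals and rigidity theorems}, arXiv:2409.06117.

\bibitem[G]{G} L. Gross, \emph{Logarithmic Sobolev inequalities}, Amer. J.
Math. \textbf{97} (1975), 1061--1083.

\bibitem[Gu]{Gu} C. M. Guenther, \emph{The fundamental solution on manifolds
with time-dependent metrics}, J. Geom. Anal. \textbf{12} (2002), 425--436.

\bibitem[H]{H} R. Hamilton, \emph{A matrix Harnack estimate for the heat
equation}, Comm. Anal. Geom. \textbf{1} (1993), 113--126.

\bibitem[K-L]{K-L} B. Kleiner and J. Lott, \emph{Notes on Perelman's papers},
arXiv:math/0605667.

\bibitem[K]{K} A. Krist\'aly, \emph{Metric measure spaces supporting
Gagliardo--Nirenberg inequalities: volume non-collapsing and rigidities},
arXiv:1312.6702.

\bibitem[Le]{Le} M. Ledoux, \emph{On manifolds with non-negative Ricci
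curvature and Sobolev inequalities}, Comm. Anal. Geom. \textbf{7} (1999),
347--353.

\bibitem[L-X]{L-X} J. Li and X. Xu, \emph{Differential Harnack inequalities on
Riemannian manifolds I: linear heat equation}, arXiv:0901.3849.

\bibitem[L]{L} X.-D. Li, \emph{Hamilton's Harnack inequality and the
$W$-entropy formula on complete Riemannian manifolds}, arXiv:1303.1242.

\bibitem[N1]{N1} L. Ni, \emph{The entropy formula for linear heat equation},
J. Geom. Anal. \textbf{14} (2004), 87--100; arXiv:math/0306147. We follow the
numbering of the arXiv version.

\bibitem[N2]{N2} L. Ni, \emph{Addenda to ``The entropy formula for linear heat
equation''}, J. Geom. Anal. \textbf{14} (2004), 369--374.

\bibitem[N3]{N3} L. Ni, \emph{A note on Perelman's LYH inequality},
arXiv:math/0602337.

\bibitem[P]{P} G. Perelman, \emph{The entropy formula for the Ricci flow and
its geometric applications}, arXiv:math/0211159.

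\bibitem[S]{S} A. J. Stam, \emph{Some inequalities satisfied by the quantities
of information of Fisher and Shannon}, Inform. and Control \textbf{2} (1959),
101--112.

\bibitem[Wa]{Wa} B. Wang, \emph{The local entropy along Ricci flow, Part A:
the no-local-collapsing theorems}, arXiv:1706.08485.

\end{thebibliography}

\end{document}
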